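# A necessary and sufficient domination condition for the uniform kernel trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cárcamo, Cuevas and Rodríguez proved that a union of RKHS unit balls is Donsker when one bounded kernel dominates all the kernels. They deduced limit laws for the supremum kernel distance. We replace their hypothesis by domination by mixtures of a sequence of matrices. This gives necessary and sufficient conditions for the Donsker property and for tightness of the test statistic. Necessity rests on a version of Talagrand's convex hull theorem in the positive semidefinite order. We also show that the original hypothesis fails for every infinite family of Gaussian kernels on an infinite-dimensional Hilbert space. For these families we decide the Donsker property and prove both limit laws, with no restriction on the bandwidths or the distributions.

## 1. Setting and previous results

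Let $\mathcal K$ be a nonempty family of measurable positive semidefinite (PSD) kernels on a measurable space $\mathcal X$, with $k(x,x)\le1$. We assume throughout that each RKHS $\mathcal H_k$ is separable, and that every $k\in\mathcal K$ is the pointwise limit of a sequence from a fixed countable set $\mathcal K_0\subset\mathcal K$.

Let $\mathcal F$ be the union of the unit balls of the spaces $\mathcal H_k$. For a finite signed measure $\mu$, put
$$\|\mu\|_k^2=\iint k\,d\mu\,d\mu,\qquad \|\mu\|_{\mathcal F}=\sup_{f\in\mathcal F}|\mu f|=\sup_{k\in\mathcal K}\|\mu\|_k .$$
Let $P_n,Q_m$ be the empirical measures of independent samples from $P,Q$, and write
$$\mathbb G_n=\sqrt n(P_n-P),\quad N=\frac{nm}{n+m},\quad \Delta=\|P-Q\|_{\mathcal F},\quad \hat\Delta=\|P_n-Q_m\|_{\mathcal F}.$$
The symbol $\preceq$ denotes the PSD order, $\|A\|$ is the operator norm, and $\mathcal N$ denotes covering numbers. The letter $C$ denotes absolute constants.

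Cárcamo, Cuevas and Rodríguez [1] consider separately continuous kernels on a separable metric space and assume:

> **(Dom)** There is one bounded kernel $\kappa$ with $k\preceq\kappa$ for all $k\in\mathcal K$.

Their Theorem 1 states that $\mathcal F$ is then Donsker for every $P$. Their Theorem 2 gives the limit of $\sqrt N\hat\Delta$ when $P=Q$. Their Theorem 3 gives the limit of $\sqrt N(\hat\Delta-\Delta)$ when $\Delta>0$, assuming also a continuous parametrization of $\mathcal K$ by a compact set.

The other closest results are the following.

* Sriperumbudur et al. [3] and Sriperumbudur [4] obtain the rate $n^{-1/2}$ under entropy conditions on $\mathcal K$. Theorem 4.3 of [4] proves the Donsker property for some families on $\mathbb R^d$, again by inclusion in one RKHS ball.
* Joint limit laws are known for finitely many kernels [5].
* Donsker classes have abstract descriptions through Gaussian multiplier processes [6]. We use one below.
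* Talagrand [7] showed that a symmetric set of Gaussian width $w$ lies in the closed convex hull of vectors $\pm u_j$ with $|u_j|^2\log(j+1)\le Cw^2$. Upper bounds for the Gaussian width of a union of ellipsoids appear in [8, 9].

To my knowledge, no converse in terms of PSD domination was known.

## 2. New results

Call a sequence $(M_j)_{j\ge1}$ of PSD matrices **admissible** if
$$\operatorname{tr}M_j+\|M_j\|\log j\le1\qquad\text{for all }j.$$
Let $\mathcal A$ be a nonempty bounded set of PSD $d\times d$ matrices. Define $D(\mathcal A)$ as the infimum of the numbers $c$ for which there is one admissible sequence such that every $A\in\mathcal A$ satisfies
$$A\preceq\sum_jp_j(A)M_j\quad\text{for some }p_j(A)\ge0\text{ with }\sum_jp_j(A)\le c .$$
Domination by a single matrix, as in (Dom), is the case where only $M_1$ is used.

Let $\Pi_W$ be the orthogonal projection onto $W$, and let $\Pi_W^\perp=I-\Pi_W$. With $g$ a standard Gaussian vector, put
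$$D_r(\mathcal A)=\inf_{\dim W\le r}D(\Pi_W^\perp\mathcal A\,\Pi_W^\perp),\qquad w(\mathcal A)=\mathbb E\sup_{A\in\mathcal A}\langle Ag,g\rangle^{1/2}.$$

**Theorem 1 (PSD convex hull theorem).** In every dimension,
$$C^{-1}w(\mathcal A)^2\le D(\mathcal A)\le C\,w(\mathcal A)^2 .$$

Talagrand's theorem gives $\langle Ax,x\rangle\le\sup_j\langle u_j,x\rangle^2$, where the index depends on $x$. Theorem 1 gives one mixture valid for all $x$. Rank-one matrices cannot achieve this. Indeed, for $\mathcal A=\{I_{2d}\}$ we have $w^2\le2d$. Compressing to the orthogonal complement of the first $d$ ranges and taking traces shows that a rank-one admissible sequence needs $c\ge d\log d$.

For $x\in\mathcal X^n$, let $A_k(x)=n^{-1}(k(x_i,x_j))_{i,j\le n}$ and $\mathcal A(x)=\{A_k(x):k\in\mathcal K\}$. Write $A_{k,n}$ and $\mathcal A_n$ when $x$ is an i.i.d. sample $X_1,\dots,X_n$ from $P$. Expectations involving $D$ or $D_r$ are outer expectations.

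**Theorem 2 (exact replacement for (Dom)).**

(a) Up to absolute constant factors,
$$\sup_n\mathbb E\sqrt{D(\mathcal A_n)}\ \asymp\ \|P\|_{\mathcal F}+\sup_n\mathbb E\|\mathbb G_n\|_{\mathcal F}.$$
When $P=Q$, the statistics $\sqrt N\hat\Delta$, $n,m\ge1$, are bounded in probability if and only if this quantity is finite.

(b) The quantity in (a) is finite for every $P$ if and only if $\sup_n\sup_{x\in\mathcal X^n}D(\mathcal A(x))<\infty$.

(c) $\mathcal F$ is $P$-Donsker if and only if
$$\lim_{r\to\infty}\limsup_{n\to\infty}\mathbb E\sqrt{D_r(\mathcal A_n)}=0.\tag{MD}$$

The next theorem gives a way to check these conditions. Let $\tau_r(A)$ be the sum of all but the $r$ largest eigenvalues of $A$. Put
$$H_{\rm op}(\varepsilon)=\sup_{n,x}\log\mathcal N(\mathcal A(x),\|\cdot\|,\varepsilon),\qquad H_2(\varepsilon)=\sup_\nu\log\mathcal N(\mathcal K,L^2(\nu),\varepsilon),$$
where $\nu$ ranges over probability measures on $\mathcal X^2$. The operator norm is at most the Hilbert–Schmidt norm, so $H_{\rm op}\le H_2$.

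**Theorem 3.** Suppose $\int_0^1H_{\rm op}<\infty$. Then $\sup_{n,x}D(\mathcal A(x))<\infty$, and $\mathcal F$ is $P$-Donsker if and only if
$$\lim_{r\to\infty}\limsup_{n\to\infty}\mathbb E\sup_k\tau_r(A_{k,n})=0.\tag{T}$$

Let $\mathbb G_P,\mathbb G_Q$ be independent Brownian bridges. Put $\|\mathbb G_P\|_k^2=\sum_j\mathbb G_P(e_{j,k})^2$, where $(e_{j,k})_j$ is an orthonormal basis of $\mathcal H_k$. Put also $\Delta_k=\|P-Q\|_k$ and $u_k=\int k(\cdot,y)\,d(P-Q)(y)$.

**Theorem 4 (limit laws).** Assume that either (A) condition (MD) holds for $P$ and for $Q$, or (B) $\int_0^1H_2<\infty$. Let $\min(n,m)\to\infty$.

(a) If $P=Q$, then $\sqrt N\hat\Delta\rightsquigarrow\sup_{k\in\mathcal K_0}\|\mathbb G_P\|_k$, which is finite almost surely.

(b) If $\Delta>0$ and $n/(n+m)\to\theta\in[0,1]$, then, with $\mathbb G=\sqrt{1-\theta}\,\mathbb G_P-\sqrt\theta\,\mathbb G_Q$,
$$\sqrt N(\hat\Delta-\Delta)\rightsquigarrow\frac1\Delta\lim_{\varepsilon\downarrow0}\ \sup\{\mathbb G(u_k):\Delta_k^2>\Delta^2-\varepsilon\}.$$

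The hypotheses of Theorem 4 are sufficient; I do not claim they are necessary. Given Theorem 2(c), case (A) can also be obtained by the method of [2]. Case (B) uses classical U-process methods [10, 11] and includes classes that are not Donsker.

**Theorem 5 (Gaussian kernels).** Let $\mathcal X$ be a separable Hilbert space, $\emptyset\ne\Lambda\subset(0,\infty)$, and $\mathcal K=\{e^{-\lambda|x-y|^2}:\lambda\in\Lambda\}$.

(a) If $\dim\mathcal X=\infty$, then (Dom) holds if and only if $\Lambda$ is finite.

(b) $\mathcal F$ is $P$-Donsker if and only if $\Lambda$ is bounded or $P$ is purely atomic.

(c) The conclusions of Theorem 4 hold for all $P,Q$ and every $\Lambda$, including $\Lambda=(0,\infty)$.

Theorems 2 and 4 contain the three theorems of [1], as we check at the ends of Sections 4 and 6. By Theorem 5, the extension is strict for the leading example of that paper.

We use standard Gaussian and empirical process inequalities as found in [12, 13].

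## 3. Proof of Theorem 1

### 3.1 The bound $w^2\le CD$

Let $(M_j)$ be admissible. The function $|M_j^{1/2}g|$ has mean at most $1$ and squared Lipschitz constant $\|M_j\|\le1/\max(1,\log j)$. Gaussian concentration gives
$$\mathbb P(|M_j^{1/2}g|>3+v)\le j^{-2}e^{-v^2/2}\qquad(v\ge0).$$
Hence $\mathbb E\sup_j|M_j^{1/2}g|\le C$. If $A\preceq\sum p_jM_j$ with $\sum p_j\le c$, then $\langle Ag,g\rangle\le c\sup_j|M_j^{1/2}g|^2$. This proves the bound.

### 3.2 Two lemmas

**Lemma 6.** For $l\ge0$, let $\mathcal P_l$ be a nonempty finite set of orthogonal projections, and let $h_l\ge l+1+\log|\mathcal P_l|$. The matrices $\Pi/(\operatorname{rank}\Pi+h_l)$, for $l\ge0$ and $\Pi\in\mathcal P_l$, can be listed as an admissible sequence.

*Proof.* List them in nondecreasing order of $h_l$. Since $\sum_l|\mathcal P_l|e^{-h_l}\le1$, the level $l$ of the $j$th entry satisfies $je^{-h_l}\le1$. So $\log j\le h_l$, which gives admissibility. ∎

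The next lemma is the main step. For a random vector write $\|\xi\|_2=(\mathbb E|\xi|^2)^{1/2}$.

**Lemma 7.** Let $h\ge1$, and let $S\subset\mathbb R^d$ be a nonempty union of at most $e^h$ subspaces of dimension at most one. There is a family $\mathcal V$ of at most $e^{Ch}$ subspaces, each of dimension at most $Ch$, such that every centred Gaussian vector $\xi$ satisfies
$$\min_{V\in\mathcal V}\|\Pi_V^\perp\xi\|_2\le\tfrac12\|\xi\|_2+C\,\mathbb E\operatorname{dist}(\xi,S).$$

The proof uses Stein's identity for the divergence of a convex projection, as in Meyer and Woodroofe [14]. Convex projections of noisy observations were used to study Gaussian width in [15, 16].

*Proof.* Set $R=256$ and $\sigma=R^{-3}h^{-1/2}$. By scaling, assume that the covariance $\Sigma$ of $\xi$ has trace $1$. Call $\Sigma$ *relevant* if $\mathbb E\operatorname{dist}(\xi,S)\le R^{-3}$. Putting $\{0\}$ in $\mathcal V$ handles all other covariances. It remains to arrange that each relevant $\Sigma$ has some $V\in\mathcal V$ with $\operatorname{tr}(\Sigma\Pi_V)\ge3/4$.

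*Step 1: subspaces from a Jacobian.* Let $K$ be the convex hull of $\{u\in S:|u|\le R\}$, and let $\phi$ be the nearest-point map onto $K$. This map is $1$-Lipschitz and is the gradient of the convex function $y\mapsto\max_{u\in K}(\langle u,y\rangle-|u|^2/2)$. So almost everywhere its Jacobian $J(y)$ exists, is symmetric, and satisfies $0\preceq J(y)\preceq I$. Put $J=0$ on the exceptional set.

Let $V(y)\subset\operatorname{span}S$ be the sum of the eigenspaces of $J(y)$ with eigenvalue at least $1/2$. It does not depend on $\Sigma$, and
$$\dim V(y)\le2\operatorname{tr}J(y),\qquad \Pi_{V(y)}^\perp\preceq2(I-J(y)).\tag{1}$$

*Step 2: two integrations by parts.* Let $\Sigma$ be relevant. Put $Y=\xi+\sigma z$, with $z$ standard Gaussian and independent of $\xi$. The set $K$ has at most $2e^h$ extreme points, all of norm at most $R$. Gaussian integration by parts in $z$ gives
$$\sigma\,\mathbb E\operatorname{tr}J(Y)=\mathbb E\langle z,\phi(Y)\rangle\le\mathbb E\max_{u\in K}\langle z,u\rangle\le2R\sqrt h.\tag{2}$$
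Integration by parts in $\xi$, followed by Cauchy–Schwarz, gives
$$\mathbb E\operatorname{tr}\big(\Sigma(I-J(Y))\big)=\mathbb E\langle\xi,\xi-\phi(Y)\rangle\le\|\xi-\phi(\xi)\|_2+\|\phi(\xi)-\phi(Y)\|_2.\tag{3}$$

When $|\xi|\le R$, a nearest point of $S$ to $\xi$ belongs to $K$. The distances from $\xi$ to $S$ and to $K$ are always at most $|\xi|$. Since $\mathbb E|\xi|^4\le3$,
$$\|\xi-\phi(\xi)\|_2^2\le R\,\mathbb E\operatorname{dist}(\xi,S)+R^{-2}\mathbb E|\xi|^4\le4R^{-2}.$$
The nearest-point map also satisfies $|\phi(Y)-\phi(\xi)|^2\le\langle\sigma z,\phi(Y)-\phi(\xi)\rangle$. By independence and (2),
$$\|\phi(Y)-\phi(\xi)\|_2^2\le2R\sigma\sqrt h=2R^{-2}.$$
Combining these estimates with (1)–(3) yields
$$\mathbb E\dim V(Y)\le4R^4h,\qquad \mathbb E\operatorname{tr}(\Sigma\Pi_{V(Y)}^\perp)\le8/R=1/32.$$
By Markov's inequality, $Y$ belongs with probability at least $1/2$ to
$$G_\Sigma=\{y:\ \dim V(y)\le16R^4h,\ \operatorname{tr}(\Sigma\Pi_{V(y)})\ge7/8\}.$$

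*Step 3: a sampling law independent of $\Sigma$.* Since $\mathbb P(|\xi|>2)\le1/4$, some $x$ with $|x|\le2$ has $\mathbb P(x+\sigma z\in G_\Sigma)\ge1/4$. Cauchy–Schwarz applied to the Gaussian likelihood ratio gives
$$\mathbb P(x+\sigma z\in G_\Sigma)^2\le e^{|x|^2/\sigma^2}\,\mathbb P(\sigma z\in G_\Sigma).$$
Hence $\mathbb P(\sigma z\in G_\Sigma)\ge p:=\frac1{16}e^{-4R^6h}$.

*Step 4: a finite list.* The number $\operatorname{tr}(\Sigma\Pi_{V(y)})$ depends on $\Sigma$ only through its compression to $\operatorname{span}S$. These compressions lie in the trace-norm unit ball of a space of dimension at most $e^{2h}$. By the volume bound, we can choose at most $17^{e^{2h}}$ relevant covariances whose compressions form a trace-norm $1/8$-net of all relevant compressions.

Draw $\lceil3e^{2h}/p\rceil\le e^{Ch}$ independent copies $y_i$ of $\sigma z$. The probability that they all miss $G_\Sigma$ for some $\Sigma$ in the net is at most $17^{e^{2h}}e^{-3e^{2h}}<1$. Fix a realization that meets all these sets. Let $\mathcal V$ consist of $\{0\}$ and those $V(y_i)$ of dimension at most $16R^4h$. Every relevant $\Sigma$ then has $\operatorname{tr}(\Sigma\Pi_V)\ge7/8-1/8$ for some $V\in\mathcal V$. ∎

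### 3.3 The bound $D\le Cw^2$

Let $T=\{A^{1/2}v:A\in\mathcal A,\ |v|\le1\}$, so that $w:=w(\mathcal A)=\mathbb E\sup_{t\in T}\langle t,g\rangle$. The majorizing measure theorem [7] provides nonempty sets $T_l\subset T$ with $|T_l|\le2^{2^l}$ and
$$\sup_{t\in T}\sum_{l\ge0}2^{l/2}\operatorname{dist}(t,T_l)\le Cw.\tag{4}$$
Let $S_l=\bigcup_{t\in T_l}\mathbb Rt$.

We construct families $\mathcal W_l$ of subspaces, starting from $\mathcal W_0=\{\{0\}\}$. For each $W\in\mathcal W_l$, apply Lemma 7 in the space $W^\perp$ to the set $\Pi_W^\perp S_l$, with $h=2^l$. Let $\mathcal W_{l+1}$ consist of all the resulting spaces $W\oplus V$.

By induction, $\log|\mathcal W_l|\le C2^l$, and each $W\in\mathcal W_l$ has dimension at most $C2^l$. Lemma 6 therefore gives an admissible sequence $(M_j)$ such that
$$\text{each }W\in\mathcal W_l\text{ satisfies }\Pi_W\preceq C2^lM_j\text{ for some }j.\tag{5}$$
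We claim that, for an absolute constant $C_1$,
$$\operatorname{tr}(A\Theta)\le C_1w^2\sup_j\operatorname{tr}(M_j\Theta)\qquad\text{for all }A\in\mathcal A,\ \Theta\succeq0.\tag{6}$$

We may assume $s:=\operatorname{tr}(A\Theta)^{1/2}>0$. Put
$$L=A\Theta^{1/2}/s,\qquad \zeta=A^{1/2}\Theta^{1/2}g/s,\qquad \xi=Lg=A^{1/2}\zeta.$$
Then $\mathbb E|\zeta|^2=1$ and $\xi\in|\zeta|T$. Each $S_l$ is invariant under scaling. So (4) shows that $b_l=\mathbb E\operatorname{dist}(\xi,S_l)$ satisfies $\sum_l2^{l/2}b_l\le Cw$.

Apply Lemma 7 successively to the Gaussian vectors $\Pi_{W_l}^\perp\xi$. Projections do not increase distances, so we obtain $W_0\subset W_1\subset\cdots$, with $W_l\in\mathcal W_l$, such that
$$a_{l+1}\le\tfrac12a_l+Cb_l,\qquad\text{where }a_l=\|\Pi_{W_l}^\perp\xi\|_2=\|\Pi_{W_l}^\perp L\|_{\rm HS}.$$
Also $a_0\le\|A\|^{1/2}\le\sqrt{\pi/2}\,w$. Since $\sqrt2/2<1$, summing the recursion gives $\sum_l2^{l/2}a_l\le Cw$.

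In particular $a_l\to0$, so $L=\sum_l\Pi_{W_{l+1}}\Pi_{W_l}^\perp L$. By Cauchy–Schwarz and (5),
$$s=\operatorname{tr}(\Theta^{1/2}L)\le\sum_l\operatorname{tr}(\Theta\Pi_{W_{l+1}})^{1/2}a_l\le Cw\sup_j\operatorname{tr}(M_j\Theta)^{1/2}.$$
This proves (6).

We finish by separation, as in Pietsch's domination theorem. The set
$$\mathcal C=\Big\{\sum_jp_jM_j:\ p_j\ge0,\ \sum_jp_j\le C_1w^2\Big\}$$
is convex, and it is compact because $M_j\to0$. Hence $\mathcal C'=\{M-B:M\in\mathcal C,\ B\succeq0\}$ is closed and convex.

If some $A\in\mathcal A$ were outside $\mathcal C'$, a symmetric matrix $\Theta$ would satisfy $\operatorname{tr}(A\Theta)>\sup_{M\in\mathcal C'}\operatorname{tr}(M\Theta)$. Finiteness of this supremum forces $\Theta\succeq0$, and then (6) is contradicted. Thus $\mathcal A\subset\mathcal C'$, so $D(\mathcal A)\le C_1w^2$. ∎

## 4. Proof of Theorem 2

We first settle measurability. Finite combinations $\sum a_ik(x_i,\cdot)$ of norm less than one are uniformly dense in the unit ball of $\mathcal H_k$. Each is a pointwise limit of such combinations formed with kernels from $\mathcal K_0$. By separability and dominated convergence, one countable subset of $\mathcal F$ is therefore dense in $\mathcal F$ in $L^2(\mu)$ for every finite measure $\mu$. So the suprema below are measurable.

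Let $g_1,\dots,g_n$ be independent standard Gaussian variables, independent of the sample. Put
$$\mathbb Z_n=n^{-1/2}\sum_ig_i\delta_{X_i},\qquad v_f=n^{-1/2}(f(X_i))_{i\le n}.$$
The reproducing property gives $\sup_{f\in\mathcal F}\langle y,v_f\rangle^2=\sup_k\langle A_{k,n}y,y\rangle$ for $y\in\mathbb R^n$. Thus Theorem 1 gives, for every subspace $W$,
$$\mathbb E_g\sup_{f\in\mathcal F}|\langle\Pi_W^\perp g,v_f\rangle|\asymp D(\Pi_W^\perp\mathcal A_n\Pi_W^\perp)^{1/2}.\tag{7}$$
In particular, $\mathbb E_g\|\mathbb Z_n\|_{\mathcal F}\asymp\sqrt{D(\mathcal A_n)}$.

**(a)** Symmetrization and Jensen's inequality give $\mathbb E\|\mathbb G_n\|_{\mathcal F}+\|P\|_{\mathcal F}\le C\,\mathbb E\|\mathbb Z_n\|_{\mathcal F}$.

The reverse bound is the usual multiplier argument. Put $B=\sup_n\mathbb E\|\mathbb G_n\|_{\mathcal F}$. Conditioning on $g$ gives
$$\mathbb E\Big\|\sum_{i:g_i>t}(\delta_{X_i}-P)\Big\|_{\mathcal F}\le B\sqrt{n\,\mathbb P(g_1>t)}.$$
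Since $g_i=\int_0^\infty(1_{g_i>t}-1_{g_i<-t})\,dt$, it follows that $\mathbb E\|\mathbb Z_n\|_{\mathcal F}\le CB+\|P\|_{\mathcal F}$. This proves the two-sided estimate.

Let $P=Q$. Then $\mathbb E\sqrt N\hat\Delta\le2B$. Conversely, suppose $\sqrt n\|P_n-Q_n\|_{\mathcal F}$ is bounded in probability. It is the norm of a sum of independent symmetric terms of norm at most $2/\sqrt n$. By the Hoffmann-Jørgensen inequality it is bounded in mean. Jensen's inequality in the second sample then gives $B<\infty$.

**(b)** Sufficiency follows from (a). For necessity, let $\gamma(\mu)$ be the supremum, over finite subsets of $\mathcal F$, of the expected maximum of the isonormal process on $L^2(\mu)$. If $\mu$ is the empirical measure of $x$, then $\gamma(\mu)=w(\mathcal A(x))$. The finite-dimensional central limit theorem and uniform integrability give
$$\gamma(P)\le\liminf_n\mathbb E\|\mathbb Z_n\|_{\mathcal F}.\tag{8}$$
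If $D(\mathcal A(x))$ is unbounded, Theorem 1 gives empirical measures $\mu_j$ with $\gamma(\mu_j)\ge2^j$. Take $P=\sum_{j\ge1}2^{-j}\mu_j$. By the Sudakov–Fernique inequality, $\gamma(P)\ge2^{-j/2}\gamma(\mu_j)$ for all $j$. So $\gamma(P)=\infty$, and by (7) and (8) the quantity in (a) is infinite.

**(c)** Put $\mathcal F_\delta=\{f-f':f,f'\in\mathcal F,\ \|f-f'\|_{L^2(P)}<\delta\}$. We use the Gaussian multiplier criterion ([6]; see [13, Sections 2.3 and 2.9]). It says that our uniformly bounded class $\mathcal F$ is $P$-Donsker if and only if it is totally bounded in $L^2(P)$ and
$$\lim_{\delta\downarrow0}\limsup_n\mathbb E\|\mathbb Z_n\|_{\mathcal F_\delta}=0.\tag{9}$$

Suppose $\mathcal F$ is $P$-Donsker. Cover it by open $\delta$-balls centred at $f_1,\dots,f_r\in\mathcal F$, and let $W=\operatorname{span}(v_{f_1},\dots,v_{f_r})$. Every $\Pi_W^\perp v_f$ equals $\Pi_W^\perp v_\psi$ for some $\psi\in\mathcal F_\delta$. By (7) and Jensen's inequality in $\Pi_Wg$,
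$$\sqrt{D_r(\mathcal A_n)}\le C\,\mathbb E_g\|\mathbb Z_n\|_{\mathcal F_\delta}.$$
Since $D_r$ is nonincreasing in $r$, (9) implies (MD).

Conversely, assume (MD). Put $\rho_n(\delta)=\sup_{\psi\in\mathcal F_\delta}|v_\psi|$. Splitting $g=\Pi_Wg+\Pi_W^\perp g$ and using (7) gives
$$\mathbb E_g\|\mathbb Z_n\|_{\mathcal F}\le\sqrt r+C\sqrt{D_r(\mathcal A_n)},\qquad \mathbb E_g\|\mathbb Z_n\|_{\mathcal F_\delta}\le\sqrt r\,\rho_n(\delta)+C\sqrt{D_r(\mathcal A_n)}.$$
The first inequality gives $\limsup_n\mathbb E\|\mathbb Z_n\|_{\mathcal F}<\infty$. By (8) and Sudakov's minoration, $\mathcal F$ is totally bounded. By symmetrization and contraction,
$$\mathbb E\sup_{\psi\in\mathcal F-\mathcal F}|(P_n-P)\psi^2|\le Cn^{-1/2}\,\mathbb E\|\mathbb Z_n\|_{\mathcal F}\to0.$$
Thus $\limsup_n\mathbb E\rho_n(\delta)\le\delta$. Take expectations in the second inequality, and let $n\to\infty$, then $\delta\to0$, then $r\to\infty$. This gives (9). ∎

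**Recovering Theorem 1 of [1].** Under the hypotheses of [1], the RKHSs are separable, and we may rescale so that $\kappa(x,x)\le1$. Each $k\preceq\kappa$ has the form $\langle\Gamma_k\kappa(x,\cdot),\kappa(y,\cdot)\rangle$ with $0\preceq\Gamma_k\preceq I$ on $\mathcal H_\kappa$. These operators form a separable metrizable set in the weak operator topology. So our standing assumptions hold.

We use the principal component formula
$$\tau_r(A_{k,n})=\min_{U\subset\mathcal H_k,\ \dim U\le r}\ \frac1n\sum_i\operatorname{dist}(k(X_i,\cdot),U)^2.\tag{10}$$
Let $(e_j)$ be an orthonormal basis of $\mathcal H_\kappa$. Domination by one matrix and (10) give
$$D_r(\mathcal A_n)\le\tau_r(A_{\kappa,n})\le P_n\sum_{j>r}e_j^2 .$$
The expectation of the right side does not depend on $n$, and it tends to zero by dominated convergence. Hence (Dom) implies (MD) for every $P$.

## 5. Proof of Theorem 3

**Lemma 8.** Every nonempty bounded set $\mathcal A$ of PSD matrices satisfies
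$$D(\mathcal A)\le C\Big(\sup_{A\in\mathcal A}\operatorname{tr}A+\int_0^\infty\log\mathcal N(\mathcal A,\|\cdot\|,\varepsilon)\,d\varepsilon\Big).$$

*Proof.* Assume $\mathcal A\ne\{0\}$ and put $\varepsilon_l=2^{-l}\sup_A\|A\|$. For $l\ge1$, fix a smallest $\varepsilon_l$-net, of cardinality $e^{\eta_l}$.

Given $A$, choose $B_l$ in this net with $\|A-B_l\|\le\varepsilon_l$. Let $V_l$ be the sum of the eigenspaces of $B_l$ with eigenvalue greater than $2\varepsilon_l$. By Weyl's inequality, $\dim V_l$ is at most the number of eigenvalues of $A$ greater than $\varepsilon_l$. Therefore $\sum_{l\ge1}\varepsilon_l\dim V_l\le2\operatorname{tr}A$.

Put $W_0=\{0\}$, $W_l=V_1+\dots+V_l$, and $R_l=\Pi_{W_{l+1}}-\Pi_{W_l}$. Then $\|A\Pi_{W_l}^\perp\|\le3\varepsilon_l$ for all $l\ge0$. Consequently $A=\sum_{l,l'}R_lAR_{l'}$, and
$$\|R_lAR_{l'}\|\le3\min(\varepsilon_l,\varepsilon_{l'})=3\cdot2^{-|l-l'|/2}\sqrt{\varepsilon_l\varepsilon_{l'}}.$$
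Using $2ab\le a^2+b^2$ in the quadratic form gives $A\preceq C\sum_l\varepsilon_lR_l$.

As $A$ varies, $R_l$ takes at most $\exp(\eta_1+\dots+\eta_{l+1})$ values. Apply Lemma 6 with $h_l=l+1+\eta_1+\dots+\eta_{l+1}$. Since $\operatorname{rank}R_l\le\dim V_{l+1}$, the total weight needed is at most
$$C\sum_l\varepsilon_l(\operatorname{rank}R_l+h_l)\le C\Big(\operatorname{tr}A+\varepsilon_0+\sum_{l\ge1}\varepsilon_l\eta_l\Big).$$
Here $\varepsilon_0\le\sup_A\operatorname{tr}A$, and the last sum is at most twice the entropy integral. ∎

Since $\operatorname{tr}A_k(x)\le1$, Lemma 8 proves the first assertion of Theorem 3.

If $\dim W\le r$, then $\tau_r(A)\le\operatorname{tr}(\Pi_W^\perp A\Pi_W^\perp)$. Hence
$$\sup_k\tau_r(A_{k,n})\le\min(1,D_r(\mathcal A_n))\le\sqrt{D_r(\mathcal A_n)},$$
and (MD) implies (T).

For the converse, fix $\varepsilon>0$ and take a smallest $\varepsilon$-net of $\mathcal A_n$. Let $W$ be the sum of all eigenspaces of its members with eigenvalue greater than $\varepsilon$. Then $\dim W\le r:=\lceil e^{H_{\rm op}(\varepsilon)}/\varepsilon\rceil$, and $\|\Pi_W^\perp A\Pi_W^\perp\|\le2\varepsilon$ for every $A\in\mathcal A_n$.

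Compression increases neither the ordered eigenvalues nor the covering numbers, and the compressed family has diameter at most $2\varepsilon$. So Lemma 8 gives, for every integer $s\ge1$,
$$D_r(\mathcal A_n)\le C\Big(2s\varepsilon+\sup_k\tau_s(A_{k,n})+\int_0^{2\varepsilon}H_{\rm op}\Big).$$
Take expectations, and let $n\to\infty$, then $\varepsilon\to0$, then $s\to\infty$. Thus (T) implies (MD), and Theorem 2(c) completes the proof. ∎

## 6. Proof of Theorem 4

Put $\mathbb G_{n,m}=\sqrt N\big(P_n-Q_m-(P-Q)\big)$.

**Part (a), case (A).** By Theorem 2(c), $\mathbb G_{n,m}\rightsquigarrow\mathbb G_P$ in $\ell^\infty(\mathcal F)$ along every subsequence on which $n/(n+m)$ converges. The whole sequence therefore converges. The continuous mapping theorem gives the claim.

**Part (a), case (B).** Let $U_1,\dots,U_{n+m}$ be the pooled sample. Give weight $\alpha_i=\sqrt N/n$ to points of the first sample and $\alpha_i=-\sqrt N/m$ to points of the second. Then
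$$\sum\alpha_i=0,\qquad\sum\alpha_i^2=1,\qquad\sum\alpha_i^4\le1/\min(n,m).$$
For a bounded symmetric function $\psi$, put $V(\psi)=\sum_{i,j}\alpha_i\alpha_j\psi(U_i,U_j)$. Thus $N\hat\Delta^2=\sup_{k\in\mathcal K_0}V(k)$.

Let $\nu$ be the average of $P\otimes P$ and the law of $(U_1,U_1)$. Put $\mathcal E=\mathcal K_0-\mathcal K_0$ and $\mathcal E_\delta=\{\psi\in\mathcal E:\|\psi\|_{L^2(\nu)}\le\delta\}$. We claim that
$$\lim_{\delta\downarrow0}\limsup_{n,m}\mathbb E\sup_{\psi\in\mathcal E_\delta}|V(\psi)|=0.\tag{11}$$

Let $\mu=\sum\alpha_i^2\delta_{U_i}$. As $\psi$ ranges over $\mathcal E$, consider the three classes $\{x\mapsto\psi(x,x)\}$, $\{\psi(\cdot,y)\}$ and $\{\psi(\cdot,y)^2\}$. They are uniformly bounded and have uniform $L^2$ entropy at most $2H_2(\varepsilon/C)$. For each such class $\mathcal G$, symmetrization and Dudley's inequality give
$$\mathbb E\|\mu-P\|_{\mathcal G}\le C\Big(1+\int_0^1H_2\Big)\Big(\sum\alpha_i^4\Big)^{1/2}\to0,\tag{12}$$
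uniformly in $y$.

Since $\sum\alpha_i=0$, we may replace $\psi$ in $V(\psi)$ by
$$\tilde\psi(x,y)=\psi(x,y)-P\psi(x,\cdot)-P\psi(\cdot,y)+(P\otimes P)\psi.$$
By (12), the diagonal part $\sum\alpha_i^2\tilde\psi(U_i,U_i)$ differs from $\int\psi(x,x)\,dP-(P\otimes P)\psi$ by an error whose supremum over $\mathcal E$ tends to zero in mean. On $\mathcal E_\delta$, this deterministic term has absolute value at most $2\delta$.

For the off-diagonal part, apply the decoupling inequality [11, Theorem 3.1.1] and then symmetrize in each argument. This gives
$$\mathbb E\sup_{\mathcal E_\delta}\Big|\sum_{i\ne j}\alpha_i\alpha_j\tilde\psi(U_i,U_j)\Big|\le C\,\mathbb E\sup_{\mathcal E_\delta}\Big|\sum_{i\ne j}\epsilon_i\epsilon_j'\alpha_i\alpha_j\psi(U_i,U_j')\Big|,$$
where $(U_j')$ is an independent copy of the sample and $\epsilon_i,\epsilon_j'$ are independent signs.

Put $\mu'=\sum\alpha_j^2\delta_{U_j'}$ and $\rho=\sup_{\mathcal E_\delta}\|\psi\|_{L^2(\mu\otimes\mu')}$. Given the samples, the last sum is a Rademacher chaos of order two. Its increments are subexponential for the metric of $L^2(\mu\otimes\mu')$. Since $0\in\mathcal E_\delta$, chaining [11, Section 5.1] bounds its conditional expected supremum by
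$$C\int_0^{2\rho}H_2(\varepsilon/4)\,d\varepsilon .$$
Writing $\mu\otimes\mu'-P\otimes P=(\mu-P)\otimes\mu'+P\otimes(\mu'-P)$ and using (12), we get $\mathbb E\rho^2\le2\delta^2+o(1)$. The integral is concave in $\rho$, so Jensen's inequality proves (11).

The class $\mathcal K_0$ is totally bounded in $L^2(\nu)$. Choose finite sets $F_l\uparrow\mathcal K_0$ such that $F_l$ is a $1/l$-net. Apply the central limit theorem in the Hilbert space $\bigoplus_{k\in F_l}\mathcal H_k$ to each sample, with subsequences as in case (A). This gives
$$\max_{k\in F_l}V(k)\rightsquigarrow\max_{k\in F_l}\|\mathbb G_P\|_k^2 .$$
By (11), $\limsup_{n,m}\mathbb E(\sup_{\mathcal K_0}V-\max_{F_l}V)\to0$ as $l\to\infty$.

Since $\mathbb EV(k)\le1$, it follows that $\limsup_{n,m}\mathbb E\sup_{\mathcal K_0}V<\infty$. Fatou's lemma then shows that $\sup_{\mathcal K_0}\|\mathbb G_P\|_k^2$ has finite mean. Letting $l\to\infty$ in the finite approximations proves (a).

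**Part (b).** In both cases $\|\mathbb G_{n,m}\|_{\mathcal F}=O_{\mathbb P}(1)$, by Theorems 2 and 3. Moreover, $\mathcal U=\{u_k:k\in\mathcal K\}$ is Donsker for $P$ and for $Q$. In case (A) this follows from $\mathcal U\subset2\mathcal F$. In case (B) it follows from the uniform entropy central limit theorem [13, Theorem 2.5.2], because every probability measure $\mu$ satisfies
$$\|u_k-u_{k'}\|_{L^2(\mu)}\le2\|k-k'\|_{L^2(\mu\otimes(P+Q)/2)}.$$
Thus $\mathbb G_{n,m}\rightsquigarrow\mathbb G$ in $\ell^\infty(\mathcal U)$.

Expanding the square gives
$$\|P_n-Q_m\|_k^2=\Delta_k^2+2N^{-1/2}\mathbb G_{n,m}(u_k)+N^{-1}\|\mathbb G_{n,m}\|_k^2.$$
Therefore $\sqrt N(\hat\Delta^2-\Delta^2)=\Phi_N(\mathbb G_{n,m})+o_{\mathbb P}(1)$, where
$$\Phi_N(z)=\sup_k\{2z(u_k)-\sqrt N(\Delta^2-\Delta_k^2)\}.$$
For $z\in\ell^\infty(\mathcal U)$, let $s_\varepsilon(z)=\sup\{z(u_k):\Delta_k^2>\Delta^2-\varepsilon\}$, and let $s_0(z)$ be its limit as $\varepsilon\downarrow0$. For every $\varepsilon>0$,
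$$2s_0(z)\le\Phi_N(z)\le\max\{2s_\varepsilon(z),\ 2\|z\|_{\mathcal U}-\sqrt N\varepsilon\}.$$
So $\Phi_N\to2s_0$ pointwise, and all these maps are $2$-Lipschitz. The extended continuous mapping theorem gives $\sqrt N(\hat\Delta^2-\Delta^2)\rightsquigarrow2s_0(\mathbb G)$. Dividing by $\hat\Delta+\Delta$, which tends to $2\Delta$ in probability, proves (b). ∎

**Recovering Theorems 2 and 3 of [1].** In (a), taking $(e_{j,k})_j$ to be a covariance eigenbasis gives the series in [1]. In (b), suppose $\lambda\mapsto k_\lambda(x,y)$ is continuous on a compact set of parameters. By dominated convergence, $\Delta_{k_\lambda}$ is continuous in $\lambda$, and so is $u_{k_\lambda}$ in $L^2(P+Q)$. The limit is then the maximum of $\mathbb G(u_k/\Delta)$ over the kernels with $\Delta_k=\Delta$, as in [1].

## 7. Proof of Theorem 5

The standing assumptions hold by continuity of $e^{-\lambda|x-y|^2}$ in $(\lambda,x,y)$.

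**(c)** The kernels take values in $[0,1]$ and are totally ordered pointwise. Hence
$$\|k-k'\|_{L^2(\nu)}^2\le\|k-k'\|_{L^1(\nu)}=|\nu k-\nu k'|.$$
It follows that $H_2(\varepsilon)\le\log(1+\varepsilon^{-2})$. So case (B) of Theorem 4 applies, and Theorem 3 applies as well.

**(b)** By Theorem 3, it suffices to decide (T).

Suppose $\Lambda\subset(0,b]$. Let $(z_j)$ be dense in $\mathcal X$, and take $U=\operatorname{span}\{k(z_j,\cdot):j\le r\}$ in (10). This gives
$$\mathbb E\sup_k\tau_r(A_{k,n})\le\int\min\Big(1,\ 2b\min_{j\le r}|x-z_j|^2\Big)dP(x)\longrightarrow0\qquad(r\to\infty).$$
If $P$ is purely atomic, let $(z_j)$ list its atoms. For any $\Lambda$, the same choice of $U$ gives the bound $1-P\{z_1,\dots,z_r\}$, which tends to zero.

Finally, suppose $\Lambda$ is unbounded and the complement $E$ of the set of atoms has $P(E)>0$. Almost surely, each sample point in $E$ occurs only once. As $\lambda\to\infty$, the normalized Gram matrix tends to $n^{-1}(1_{X_i=X_j})_{i,j}$. This matrix has eigenvalue $1/n$ with multiplicity at least $nP_n(E)$. Hence $\mathbb E\sup_k\tau_r(A_{k,n})\ge P(E)-r/n$, and (T) fails.

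**(a)** A finite family is dominated by its sum. Conversely, suppose $\kappa$ dominates the kernels with distinct parameters $\lambda_1,\dots,\lambda_J$. Using $d$ orthonormal vectors, embed $\{0,1\}^d$ in $\mathcal X$, and let $x$ list its $2^d$ points. The normalized Gram matrix for $\lambda_i$ is
$$\left[\frac12\begin{pmatrix}1&e^{-\lambda_i}\\e^{-\lambda_i}&1\end{pmatrix}\right]^{\otimes d}.$$
It is diagonal in the Walsh basis, indexed by $I\subset\{1,\dots,d\}$. Its eigenvalues are
$$\pi_i(I)=q_i^{|I|}(1-q_i)^{d-|I|},\qquad q_i=(1-e^{-\lambda_i})/2 .$$
Computing the trace in this basis gives
$$\sup_y\kappa(y,y)\ge\operatorname{tr}A_\kappa(x)\ge\sum_I\max_{i\le J}\pi_i(I).$$
The $\pi_i$ are product Bernoulli laws with distinct parameters. By the law of large numbers, they concentrate on disjoint sets as $d\to\infty$, so the right side tends to $J$. Thus a bounded $\kappa$ dominates only finitely many Gaussian kernels. ∎

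## References

1. J. Cárcamo, A. Cuevas, L.-A. Rodríguez, *A uniform kernel trick for high and infinite-dimensional two-sample problems*, arXiv:2210.02171.
2. J. Cárcamo, A. Cuevas, L.-A. Rodríguez, *Directional differentiability for supremum-type functionals: statistical applications*, Bernoulli 26 (2020).
3. B. Sriperumbudur, K. Fukumizu, A. Gretton, G. Lanckriet, B. Schölkopf, *Kernel choice and classifiability for RKHS embeddings of probability distributions*, NeurIPS 22 (2009).
4. B. Sriperumbudur, *On the optimal estimation of probability measures in weak and strong topologies*, Bernoulli 22 (2016).
5. A. Chatterjee, B. Bhattacharya, *Boosting the power of kernel two-sample tests*, arXiv:2302.10687.
6. E. Giné, J. Zinn, *Some limit theorems for empirical processes*, Ann. Probab. 12 (1984); *Gaussian characterization of uniform Donsker classes of functions*, Ann. Probab. 19 (1991).
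7. M. Talagrand, *Regularity of Gaussian processes*, Acta Math. 159 (1987); *Upper and Lower Bounds for Stochastic Processes*, 2nd ed., Springer, 2021, Chapter 2.
8. F. Krahmer, S. Mendelson, H. Rauhut, *Suprema of chaos processes and the restricted isometry property*, Comm. Pure Appl. Math. 67 (2014).
9. W. Bednorz, R. Martynek, R. Meller, *A Gaussian chain-rule proof of the Banach-space Hanson–Wright bound*, arXiv:2609.23147.
10. D. Nolan, D. Pollard, *Functional limit theorems for U-processes*, Ann. Probab. 16 (1988).
11. V. de la Peña, E. Giné, *Decoupling: From Dependence to Independence*, Springer, 1999.
12. M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
13. A. van der Vaart, J. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
14. M. Meyer, M. Woodroofe, *On the degrees of freedom in shape-restricted regression*, Ann. Statist. 28 (2000).
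15. S. Chatterjee, *A new perspective on least squares under convex constraint*, Ann. Statist. 42 (2014).
16. R. Pathak, N. Zhivotovskiy, *Gaussian width of convex sets via integral decompositions, projections, and the distribution of intrinsic volumes*, arXiv:2603.02714; I. Zadik, *A Bayesian proof and interpretation of Talagrand's majorizing measure theorem*, arXiv:2605.30321.
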